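\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{ex}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\idim}{id}
\newcommand{\E}{\mathbb E_\infty}
\newcommand{\Gn}{\mathbb G_n}
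\newcommand{\Sn}{\mathbb S_n}
\newcommand{\fG}{\widehat{\mathbf G}}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\BB}{\mathrm B}
\newcommand{\NN}{\mathrm N}
\newcommand{\sC}{\mathsf C}
\newcommand{\K}{\mathscr K}
\newcommand{\tK}{\widetilde{\mathscr K}}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}

\title{The Devinatz-Hopkins Theorem for Discrete Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, at every height $n$ and prime $p$, the $K(n)$-local sphere is the ordinary homotopy fixed point spectrum of an action of $\Z^{n^2}\times F$ on the $\E$-ring $L_{K(n)}(E_n\otimes E_n)$, where $F$ is a finite group. It is also the homotopy fixed point spectrum of Thompson's group $V$ acting on the Lubin-Tate spectrum of a perfect field. Both homotopy fixed point spectral sequences agree with the $K(n)$-local Adams spectral sequence. The rank $n^2$ is optimal, and a group with a finite classifying complex can be used if and only if $p-1$ does not divide $n$.
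\end{abstract}

\maketitle

The $K(1)$-local sphere is cut out of $p$-adic $K$-theory by a discrete group of Adams operations \cite{Bou}:
\begin{equation}\label{height one}
L_{K(1)}S\simeq \mathrm{KU}_p^{h\Z}\quad (p\text{ odd}),\qquad\quad L_{K(1)}S\simeq \mathrm{KU}_2^{h(\Z\times C_2)}\quad (p=2).
\end{equation}
At height $n$, the place of these formulas is taken by the equivalence $L_{K(n)}S\simeq E_n^{h\Gn}$ of Devinatz and Hopkins \cite{DH}. Here the Morava stabilizer group $\Gn$ is profinite, and the fixed points must take its topology into account. This has been done with discrete and profinite $\Gn$-spectra \cite{BD}, \cite{Quick}, and more recently with pro-\'etale and condensed methods \cite{Mor}, \cite{BMR}. Gregoric \cite{Gre} encodes the topology in the formal spectral stack $\Spf(E_n)/\Gn$. His main theorem identifies the functions on this stack with $L_{K(n)}S$, and its descent and fixed point spectral sequences with the $K(n)$-local Adams spectral sequence for $E_n$.

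There have also been attempts to stay closer to \eqref{height one}. Behrens \cite{Beh} uses a dense arithmetic subgroup of $\mathbb G_2$, whose fixed points give only part of the $K(2)$-local sphere. The finite resolutions of \cite{GHMR} and \cite{Henn} give the whole sphere, but they are towers of spectra, and do not come from a group acting on a ring.

We show that the exact analogue of \eqref{height one} holds at every height, once the residue ring of the Lubin-Tate spectrum is allowed to grow. The conclusions of Gregoric's theorem then hold for ordinary homotopy fixed points of a finitely presented group, and we determine how small that group can be.

\begin{theoremm}
Let $p$ be a prime and $n\ge 1$. There is a Lubin-Tate spectrum $E$ of height $n$, with an action of a discrete group $\Gamma$ by $\E$-ring maps, of each of the following kinds.
\begin{enumerate}
\item $E= L_{K(n)}(E_n\otimes E_n)$, and $\Gamma=\Z^{n^2}\times F$ for a finite group $F$.
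\item $E$ has residue field $\F_p(x_1,x_2,\ldots)^{\mathrm{perf}}$, and $\Gamma$ is Thompson's group $V$.
\item If $(p-1)\nmid n$: $E$ belongs to a perfect ring, and $\Gamma=\Z^{n^2}$.
\item If $(p-1)\nmid n$: $E$ belongs to a perfect field, and $\BB\Gamma$ is a finite complex of dimension $n^2$.
\end{enumerate}
In each case the unit map is an equivalence $L_{K(n)}S\simeq E^{h\Gamma}$, and the spectral sequence
$$
E_2^{s,t}=\HH^s(\Gamma;\pi_t(E))\Rightarrow \pi_{t-s}(L_{K(n)}S)
$$
is isomorphic from its second page on to the $K(n)$-local Adams spectral sequence for $E_n$.

Conversely, suppose that $L_{K(n)}S\simeq E^{h\Gamma}$ as $\E$-rings, where $E$ is a height $n$ Lubin-Tate spectrum of any perfect ring, and a finite index subgroup of $\Gamma$ has a finite classifying complex. Then $\operatorname{vcd}\Gamma\ge n^2$, and if $(p-1)\mid n$, then $\Gamma$ has an element of order $p$.
\end{theoremm}

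For instance, (3) presents $L_{K(n)}S$ as the total fiber of the cube of maps $\psi_i-1$, for $n^2$ commuting $\E$-automorphisms $\psi_i$ of $E$. The equivalence and the comparison of spectral sequences hold with coefficients in any $K(n)$-local spectrum. Moreover, for every closed subgroup $G\subseteq\Gn$, the continuous fixed points $E_n^{hG}$ are ordinary fixed points of the same groups $\Gamma$ (Corollary \ref{closed}).

The homotopy-theoretic input to the existence statements is the same as in \cite{Gre}: Lurie's universal property of Lubin-Tate spectra \cite{Ell2}, and the Hopkins-Ravenel theorem in the form given by Mathew \cite{Mat}. These reduce the problem to finding a $\Gn$-torsor which is acyclic for a commuting action of $\Gamma$, and most of our work goes into constructing such torsors. The idea of realizing prescribed cohomology by a discrete group goes back to Kan and Thurston \cite{KT}. To deal with torsion in $\Gn$ we borrow Serre's coinduction trick \cite[VIII.3]{Bro82}, and the induction over orbit types from Smith theory, which Symonds \cite{Sym} developed for profinite groups.

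We do not prove that $E_n$ itself, acted on by $\Gn$ made discrete, has fixed points $L_{K(n)}S$; see Remark \ref{limits}.

\section{Background on Lubin-Tate spectra and group cohomology}

\subsection{Lubin-Tate spectra of perfect rings}
Let $k=\F_{p^n}$ and let $\fG_0$ be the Honda formal group of height $n$ over $\F_p$. Put $\Gn=\operatorname{Aut}(k,\fG_0)=\Sn\rtimes\operatorname{Gal}(k/\F_p)$. We have $\Gn=\mathbb D^\times/p^{\Z}$, for $\mathbb D$ the central division algebra of invariant $1/n$ over $\Q_p$. We write $\hotimes$ for the $K(n)$-local smash product, $\mathbf 1=L_{K(n)}S$ for its unit, and $\mathfrak I_n$ for the $n$-th Landweber ideal.

\begin{theorem}[{\cite[Theorems 5.1.5 and 5.4.1]{Ell2}}]\label{Lurie}
Let $\fG$ be a formal group of exact height $n$ over a perfect $\F_p$-algebra $A$. There is an even, complex periodic, $K(n)$-local $\E$-ring $E(A,\fG)$, in whose homotopy $p,v_1,\dots,v_{n-1}$ is a regular sequence, and with $\pi_0/\mathfrak I_n=A$. For any complex periodic $K(n)$-local $\E$-ring $R$, the space of maps $E(A,\fG)\to R$ is the set of pairs of a ring map $f:A\to\pi_0(R)/\mathfrak I_n$ and an isomorphism of $f^*\fG$ with the reduction of the Quillen formal group of $R$.
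\end{theorem}

We abbreviate $E(B)=E(B,\fG_0)$ and $E_n=E(k)$. The universal property shows that $E(-,-)$ takes finite \'etale maps to finite \'etale maps and filtered colimits to $K(n)$-local colimits. It also gives a natural equivalence
\begin{equation}\label{Witt}
E(B)\simeq E(\F_p)\hotimes W^+(B),
\end{equation}
where $W^+$ denotes spherical Witt vectors \cite[Example 5.2.7]{Ell2}. In particular, for a perfect $k$-algebra $B$, the $E_n$-module $E(B)$ is \textit{pro-free}, i.e.\ the $K(n)$-localization of a sum of copies of $E_n$. A map of pro-free modules which is injective on $\pi_0/\mathfrak I_n$ is split injective with pro-free cofiber.

\begin{definition}
A \textit{torsor} is a perfect $k$-algebra $B$ with a semilinear action of $\Gn$, such that every element of $B$ has open stabilizer, and $\Gn$ acts freely on the geometric points of $B$, i.e.\ on the ring maps from $B$ to any algebraically closed field.
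\end{definition}

A torsor $B$ is a pro-Galois extension of $A=B^{\Gn}$, and $\fG_0$ descends along it to a formal group $\fG$ over $A$. By Lazard's classification, $\Spec k$ is a $\Gn$-Galois cover of the stack of formal groups of exact height $n$; see \cite[Chapter 5]{Goe}. Hence every pair $(A,\fG)$ as in Theorem \ref{Lurie} arises from a torsor, namely $\Spec B=\Spec k\times_{\mathcal M_{\mathrm{FG}}}\Spec A$. We write $E_B=E(A,\fG)$. Comparing universal properties gives an equivalence of $E_n$-algebras
\begin{equation}\label{Igusa}
E_n\hotimes E_B\simeq E(B),
\end{equation}
natural in the torsor $B$. In particular $E_n\hotimes E_n\simeq E(C(\Gn,k))$, where $C$ denotes locally constant functions.

\subsection{Compact $p$-adic Lie groups}\label{Lie}
Let $G$ be a compact $p$-adic Lie group, and $Q$ a bounded complex of discrete $\F_p[G]$-modules. We write $\idim_G Q\le m$ if $Q$ is quasi-isomorphic to a bounded complex of injective discrete modules in cohomological degrees $\le m$. Equivalently, $\HH^s(G;N\otimes Q)=0$ for all $s>m$ and all discrete $N$. We need the following standard facts.
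\begin{enumerate}[label=(\alph*)]
\item\label{restr} Restriction to a closed subgroup does not increase $\idim Q$, and restriction to a Sylow pro-$p$ subgroup does not change it. If $\idim_GQ$ is finite, then restriction to any open subgroup does not change it, because corestriction is surjective in the top degree.
\item\label{PD} $G$ has an open normal torsion-free pro-$p$ subgroup. Any torsion-free pro-$p$ Lie group $U$ is a Poincar\'e duality group of dimension $\dim U$ \cite{Laz}, \cite{Ser}.
\item\label{classes} $G$ has finitely many conjugacy classes of finite $p$-subgroups \cite[Theorem 4.23]{DDMS}.
\end{enumerate}

\subsection{Duality groups}
By a \textit{duality group of dimension $d$} we mean a discrete group $\Gamma$ with a finite $d$-dimensional complex $\BB\Gamma$, such that $\HH^i(\Gamma;\F_p\Gamma)=0$ for $i<d$. Such a group is torsion-free. Products of duality groups are duality groups, and dimensions add. By the Mayer-Vietoris sequence, an amalgam of two duality groups of dimension $d$ along one of dimension $d-1$ is a duality group of dimension $d$.

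\begin{ex}\label{groups}
Besides the duality group $\Z^d$, we use the following groups.
\begin{enumerate}
\item For odd $p$, there is an $\F_p$-acyclic duality group of each dimension $d\ge2$. By taking products, it suffices to treat $d=2,3$.

Higman's group $\mathrm{Hig}=\langle a_i,\ i\in\Z/4\mid a_i^{-1}a_{i+1}a_i=a_{i+1}^2\rangle$ has an acyclic and aspherical presentation complex \cite{DV}. Its four Baumslag-Solitar subgroups $\langle a_i,a_{i+1}\rangle$ are one-ended, so each has a fixed point in any affine action of $\mathrm{Hig}$ with linear part $\F_p\mathrm{Hig}$. These points coincide, since each $a_i$ fixes at most one point. Thus $\mathrm{Hig}$ is a duality group of dimension $2$.

Next, the surface group $\Delta=\langle a,b,c\mid a^2b^2c^2\rangle$ has the $\F_p$-homology of the free group on $a$ and $b$. Amalgamating it with copies of $\mathrm{Hig}$ along $\langle a\rangle$ and $\langle b\rangle$ embeds it in an $\F_p$-acyclic duality group $\Gamma_2$ of dimension $2$. Embed $\Delta$ in $\Gamma_2\times\Z$ in two ways, using the two characters dual to $a$ and $b$. Then $(\Gamma_2\times\Z)*_\Delta(\Gamma_2\times\Z)$ is an $\F_p$-acyclic duality group of dimension $3$.

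\item Thompson's group $V$ behaves like an acyclic duality group of infinite dimension. It has a classifying complex with finite skeleta and satisfies $\HH^*(V;\Z V)=0$, by Brown \cite[Theorems 4.17 and 4.21]{Bro87}. It is acyclic by Szymik and Wahl \cite{SW}.
\end{enumerate}
\end{ex}

\section{Discrete group actions and fixed points}

All discrete groups $\Gamma$ from now on have a classifying complex with finite skeleta. Their cohomology therefore commutes with filtered colimits.

\subsection{Acyclic torsors}

\begin{definition}
A \textit{$\Gamma$-acyclic torsor} is a torsor $B$ with an action of $\Gamma$ by $k$-algebra maps, commuting with $\Gn$, such that $\HH^*(\Gamma;B)=k$ is concentrated in degree $0$.
\end{definition}

In this situation $\Gamma$ acts on the $\E$-ring $E_B$ by Theorem \ref{Lurie}.

\begin{prop}\label{criterion}
Let $B$ be a $\Gamma$-acyclic torsor. For every $K(n)$-local spectrum $Z$, the unit map $Z\to (E_B\hotimes Z)^{h\Gamma}$ is an equivalence. In particular $L_{K(n)}S\simeq E_B^{h\Gamma}$.
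\end{prop}

\begin{proof}
Suppose that $\BB\Gamma$ has $r_s$ cells of dimension $s$. Let $T_s$ be the limit of the local system $E_B$ over the $s$-skeleton, with $T_{-1}=0$, and let $\overline T_s$ be the fiber of $\mathbf 1\to T_{s-1}$. Then $\overline T_0=\mathbf 1$, and there are cofiber sequences
\begin{equation}\label{tower}
\overline T_{s+1}\to \overline T_s\to \Sigma^{-s}E_B^{\oplus r_s}.
\end{equation}
Smash these with $E_n$ and use \eqref{Igusa}. We claim that $E_n\hotimes\Sigma^s\overline T_s$ is pro-free, and that its map to $E(B)^{\oplus r_s}$ induces on $\pi_0/\mathfrak I_n$ the inclusion of the $s$-cocycles of the cellular complex $B^{r_0}\to B^{r_1}\to\cdots$. For $s=0$ this says that $B^\Gamma=k$. If it holds for $s$, then the map is split injective. Its cofiber $E_n\hotimes\Sigma^{s+1}\overline T_{s+1}$ is pro-free, and reduces to the quotient of $B^{r_s}$ by the cocycles. The next map is induced by the cellular differential, so the claim for $s+1$ follows from $\HH^{s+1}(\Gamma;B)=0$.

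Consequently each map $\overline T_{s+1}\to\overline T_s$ is null after smashing with $E_n$. It therefore factors through $\overline E\hotimes\overline T_s\to\overline T_s$, where $\overline E$ is the fiber of $\mathbf 1\to E_n$. The $K(n)$-local algebra $E_n$ is descendable \cite[Proposition 10.10]{Mat}, which means that $\overline E^{\hotimes m}\to\mathbf 1$ is null for some $m$. So any $m$ consecutive maps in the tower $\overline T_\bullet$ compose to zero, and $Z\simeq\varprojlim (T_s\hotimes Z)$. Since the skeleta are finite, this limit is $(E_B\hotimes Z)^{h\Gamma}$.
\end{proof}

For a closed subgroup $G\subseteq\Gn$, the continuous fixed points may be defined as the functions on $\Spf(E_n)/G$, that is, as $E_n^{hG}=\Tot E(C(G^\bullet,k))$. Let $E_{B,G}$ be the Lubin-Tate spectrum of $B^G$, with the formal group descended from $B$.

\begin{corollary}\label{closed}
Let $B$ be a $\Gamma$-acyclic torsor. Then $E_n^{hG}\simeq (E_{B,G})^{h\Gamma}$ for every closed subgroup $G\subseteq\Gn$.
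\end{corollary}

\begin{proof}
The action of $G$ on $(B,\fG_0)$ gives a cosimplicial $\E$-ring $E(C(G^\bullet,B))$ with an action of $\Gamma$. The maps
$$
E_{B,G}\to\Tot E(C(G^\bullet,B)),\qquad E(C(G^j,k))\to E(C(G^j,B))^{h\Gamma}
$$
are equivalences, as we may check modulo $p,v_1,\dots,v_{n-1}$. There the first claim is faithfully flat descent along $B^G\to B$. The second follows from $C(G^j,B)=C(G^j,k)\otimes_kB$ and acyclicity. Now interchange $\Tot$ and $(-)^{h\Gamma}$.
\end{proof}

\subsection{A digression on killing top cohomology}\label{digression}
We will build acyclic torsors from rings whose only unwanted cohomology is in the top degree. The point is that it can be killed without creating anything in lower degrees.

Let $\Gamma$ be a duality group of dimension $d\ge2$, and let $\F$ be either $\F_p$ or $k$. Call an $\F_p\Gamma$-module \textit{deep} if its cohomology vanishes in degrees $<d$. Free modules are deep. So are extensions and filtered colimits of deep modules, and modules with a right resolution by deep modules. Recall also that the tensor product of a free module with any module is free.

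Let $\sC_*$ be the cellular $\F_p$-chains on the universal cover of $\BB\Gamma$, and put $M=\sC_{d-1}/\partial\sC_d$. There is an exact sequence
\begin{equation}\label{syzygy}
0\to M\to\sC_{d-2}\to\cdots\to\sC_0\to\F_p\to0.
\end{equation}
For an $\F$-vector space $N$, let $\overline{\Sym}{}^jN$ be the degree $j$ part of the algebra $\Sym(N)/(y^p: y\in N)$. Let $\Theta^jN$ be the quotient of $\Sym^jN$ by its subspace of $p$-th powers.

\begin{lemma}\label{powers}
Let $J$ be an $\F$-vector space, $N=M\otimes_{\F_p}J$, and $R$ any $\F\Gamma$-module.
\begin{enumerate}[label=(\roman*)]
\item $\HH^i(\Gamma;R\otimes_\F N)$ vanishes for $i<d-1$, and is naturally $R^\Gamma\otimes_\F J$ for $i=d-1$.
\item For $j\ge2$, the modules $R\otimes_\F\overline{\Sym}{}^jN$ and $R\otimes_\F\Theta^jN$ are deep.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by dimension shifting along \eqref{syzygy}.

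For (ii), let $\Phi$ be any endofunctor of $\F$-vector spaces which preserves filtered colimits and has $\Phi(0)=0$. We first show that
\begin{equation}\label{functor}
\HH^i(\Gamma;R\otimes\Phi(N))=0\qquad\text{for } i\le d-2.
\end{equation}
The functor $\Phi$ takes free $\F\Gamma$-modules to free ones. Indeed, $\Phi(\bigoplus_{g\in\Gamma}W)$ is the sum of its cross effects, which are indexed by the nonempty finite subsets of $\Gamma$, and the torsion-free group $\Gamma$ permutes these subsets freely. Now tensor \eqref{syzygy} with $J$ and apply the Dold-Kan correspondence. This gives a cosimplicial resolution $N\to N^\bullet$ with $N^m$ free for $m\le d-2$. On underlying vector spaces it is a cosimplicial homotopy equivalence. Hence $R\otimes\Phi(N)\to R\otimes\Phi(N^\bullet)$ is again a resolution whose terms in degrees $\le d-2$ are free, and \eqref{functor} follows.

The de Rham differential gives natural injections
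$$
\overline{\Sym}{}^jN\hookrightarrow\overline{\Sym}{}^{j-1}N\otimes N,\qquad \Theta^jN\hookrightarrow\Sym^{j-1}N\otimes N.
$$
Write either one as $\Phi(N)\hookrightarrow\Psi(N)\otimes N$. Here $\Psi(0)=0$, because $j\ge2$. By \eqref{functor} for the cokernel and by (i), we have
$$
\HH^{d-1}(\Gamma;R\otimes\Phi(N))\hookrightarrow \HH^{d-1}(\Gamma;R\otimes\Psi(N)\otimes N)=(R\otimes\Psi(N))^\Gamma\otimes J.
$$
The right side is zero by \eqref{functor} for $\Psi$ and $i=0$.
\end{proof}

\begin{construction}\label{kill}
Let $L$ be an $\F$-algebra with an action of $\Gamma$, let $\phi$ denote Frobenius, and put $I=\HH^d(\Gamma;L)$. Suppose we are given an $\F$-linear choice of representing cocycles $a:I\to\Hom_\Gamma(\sC_d,L)$, and a Frobenius-semilinear map $b:I\to\Hom_\Gamma(\sC_{d-1},L)$ with coboundary $\delta b=\phi a-a\phi$. Define
$$
D=\big(L\oplus(\sC_{d-1}\otimes I)\big)\big/\big\langle\, \partial e\otimes x-a(x)(e)\ :\ e\in\sC_d,\ x\in I\,\big\rangle .
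$$
This sits in an exact sequence $0\to L\to D\to M\otimes I\to0$. By the Yoneda description of cocycles, its connecting map
\begin{equation}\label{connecting}
I=\HH^{d-1}(\Gamma;M\otimes I)\to\HH^d(\Gamma;L)=I
\end{equation}
is the identity up to sign. Extend $\phi$ to $D$ by $\phi(c\otimes x)=c\otimes\phi x+b(x)(c)$; the condition on $b$ says that this respects the relations. Let $L\langle D\rangle$ be the universal commutative $L$-algebra with an $\F$-linear map from $D$ which extends the structure map of $L$ and takes $\phi$ to Frobenius. The group $\Gamma$ acts on $L\langle D\rangle$. So does any group which acts on $L$, commutes with $\Gamma$, and preserves $a$ and $b$.
\end{construction}

\subsection{Lattice actions on Cantor sets}
Let $\Lambda=\Z^d$ with $d\ge2$, and let $G$ be a compact $p$-adic Lie group of dimension $\le d$. In this subsection functions take values in $\F_p$.

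\begin{definition}
A \textit{$G$-system} is a metrizable profinite set $X$ with commuting continuous actions of $G$ and $\Lambda$, together with a continuous $G$-invariant and $\Lambda$-equivariant map $X\to\Z_p^d$. For a locally closed invariant subset $O\subseteq X$, put
$$
\K(O)=\Hom_\Lambda(\sC_*,C_c(O)),
$$
where $C_c$ denotes compactly supported locally constant functions. Let $\tK(X)$ be the cone of $\F_p\to\K(X)$. We call $X$ \textit{acyclic} if $\tK(X)$ is exact.
\end{definition}

The system $\Z_p^d$ is acyclic, since its cohomology is $\varinjlim_j\HH^*(p^j\Lambda;\F_p)$. If $G$ acts freely on $O$, then $O$ is a disjoint union of compact open sets of the form $G\times O'$, so $\K(O)$ consists of injective $G$-modules.

We will also argue on stalks. Let $f:O\to T$ be a continuous, $G$-equivariant and $\Lambda$-invariant map to a profinite $G$-set. Then $\HH^*(G;N\otimes\K(O))$ is a $C(T/G)$-module. By Shapiro's lemma, its stalk at the orbit of $t$ is
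\begin{equation}\label{stalk}
\HH^*(G_t;N\otimes\K(f^{-1}(t))).
\end{equation}

\begin{lemma}\label{embedding}
Let $Y$ be a possibly empty $G$-system with $\idim_G\tK(Y)\le d-1$. Then $Y$ is a closed subsystem of an acyclic $G$-system $X$ such that $G$ acts freely on $X\setminus Y$. If $G$ is infinite and has finite stabilizers on $Y$, we may arrange that no $G$-orbit in $X$ is open.
\end{lemma}

\begin{proof}
Call a system $X\supseteq Y$ \textit{nearly acyclic} if $\tK(X)$ has cohomology only in degree $d$. For a nonempty profinite set $T$, the $\F_p\Lambda$-module $C(T^\Lambda)/\F_p$ is free, as one sees by choosing a basis of $C(T)$ which contains $1$. Hence $X_0=\Z_p^d\times(Y\sqcup *)^\Lambda$ is nearly acyclic. It contains $Y$ as a proper subsystem, through the structure map and $y\mapsto(\lambda y)_{\lambda\in\Lambda}$. We now describe two ways to replace a nearly acyclic system $X\supseteq Y$ by another one which contains $Y$ and surjects onto $X$.

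\textit{Freeing the action.} Define $X'$ by the subring
$$
C(X')=C(X)+C_c(X\setminus Y)\otimes C(G^\Lambda)\ \subseteq\ C(X\times G^\Lambda).
$$
Then $G$ acts freely on $X'\setminus Y=(X\setminus Y)\times G^\Lambda$. The $\F_p\Lambda$-module $C(X')/C(X)$ is free, so $X'$ is nearly acyclic. If $G\ne1$ and $X\neq Y$, this free module is nonzero, and so is $\HH^d(\K(X'))$.

\textit{Killing the top cohomology.} Suppose that $G$ acts freely on $X\setminus Y$, and put $I=\HH^d(\K(X))$. In the triangle
$$
\K(X\setminus Y)\to\tK(X)\simeq I[-d]\to\tK(Y)
$$
the second map is zero, by the hypothesis on $Y$. So the first map has a section in the derived category of discrete $G$-modules. Since $\K(X\setminus Y)$ is a bounded complex of injectives, the section is represented by a chain map. This is a $G$-equivariant choice of cocycles $a:I\to\Hom_\Lambda(\sC_d,C_c(X\setminus Y))$.

Apply Construction \ref{kill} with $\F=\F_p$, $L=C(X)$ and $b=0$, noting that $\phi$ is the identity. If the elements $y_i\in D$ lift a basis of $N=M\otimes I$, then $L\langle D\rangle=L[y_i]/(y_i^p-y_i)$. This is the ring of functions on a $G$-system $X''$ over $X$, whose fibers are infinite if $I\neq0$. Because the values of $a$ vanish on $Y$, sending $\sC_{d-1}\otimes I$ to zero lifts $Y$ equivariantly to $X''$.

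The filtration of $C(X'')$ by degree has graded pieces $L\otimes\overline{\Sym}{}^jN$. By Lemma \ref{powers} and $L^\Lambda=\F_p$, the inclusion $N\subseteq C(X'')/L$ is an isomorphism on cohomology in degrees $<d$. So \eqref{connecting} shows that $X''$ is nearly acyclic, and that $\tK(X)\to\tK(X'')$ is zero on cohomology.

Starting from $X_0$, perform the two steps alternately, and let $X$ be the inverse limit. It is acyclic. A point of $X\setminus Y$ lies outside $Y$ at all late enough stages, so its stabilizer is trivial. For the last assertion, an open orbit would be the preimage of a subset of some stage $X'$, which we may take to follow a freeing step. The stabilizers on $X'$ are finite, so the orbit maps to $X'$ with finite fibers. But all fibers of $X\to X'$ are infinite.
\end{proof}

By \ref{PD} of Subsection \ref{Lie}, Lemma \ref{embedding} applies to $Y=\emptyset$ when $G$ is torsion-free and pro-$p$. In general we have to build the fixed points of the finite subgroups first.

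\begin{lemma}\label{Smith}
Let $Y$ be a $G$-system such that $Y^P$ is acyclic for every nontrivial finite $p$-subgroup $P\subseteq G$. Then $\idim_G\tK(Y)<\infty$.
\end{lemma}

\begin{proof}
By \ref{restr} we may assume that $G$ is pro-$p$. We first claim that $\F_p$ has a finite right resolution by modules $C(T)$, for metrizable profinite $G$-sets $T$ with finite stabilizers.

Choose an open normal torsion-free subgroup $U$, and an acyclic $U$-system $X_U$ with free $U$-action. The group $\Lambda^{G/U}\rtimes G$ acts on the coinduced space $\Map_U(G,X_U)\cong X_U^{G/U}$. It also acts on $(\mathbf R^d)^{G/U}$, preserving the barycentric subdivision of the standard cubical structure. Let $\Sigma_j$ be the set of $j$-simplices, and put
$$
T_j=(\Map_U(G,X_U)\times\Sigma_j)/\Lambda^{G/U}.
$$
These are profinite $G$-sets on which $U$ acts freely. The complex $C(T_\bullet)$ computes the cohomology of $\Lambda^{G/U}$ with coefficients in $C(X_U^{G/U})$. This is $\F_p$ by the K\"unneth formula, proving the claim.

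It remains to see that $C(T)\otimes\tK(Y)$, the cone of $C(T)\to\K(T\times Y)$, has finite injective dimension. Let $T^{\mathrm s}$ and $(T\times Y)^{\mathrm s}$ be the sets of points with nontrivial stabilizer. They are closed, because the elements of order $p$ form a compact subset of $G$. The fiber of $(T\times Y)^{\mathrm s}\to T^{\mathrm s}$ over $t$ is the finite union $\bigcup_{1\ne P\subseteq G_t}Y^P$. It is acyclic by the Mayer-Vietoris sequence, since $Y^P\cap Y^{P'}=Y^{\langle P,P'\rangle}$. So $C(T^{\mathrm s})\to\K((T\times Y)^{\mathrm s})$ is a quasi-isomorphism, as we see on stalks. The cone in question is therefore quasi-isomorphic to the cone of
$$
C_c(T\setminus T^{\mathrm s})\to\K\big((T\times Y)\setminus(T\times Y)^{\mathrm s}\big),
$$
which is a bounded complex of injectives.
\end{proof}

For a finite $p$-group $P$, define $\ell(P)$ by $|P|=p^{\ell(P)}$.

\begin{prop}\label{Cantor}
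Suppose that $\ell(P)+\dim\NN_G(P)\le d$ for every finite $p$-subgroup $P\subseteq G$. Then there is an acyclic $G$-system whose stabilizers in $G$ are finite $p$-groups. If $G$ is infinite, it can be chosen without open $G$-orbits.
\end{prop}

\begin{proof}
By \ref{classes} we may list the conjugacy classes of finite $p$-subgroups by non-increasing order, and treat them one at a time. Let $\mathcal F$ be the union of the classes already treated. Starting from $Y=\emptyset$, suppose that we have a $G$-system $Y$ with stabilizers in $\mathcal F$, such that for all $P'\in\mathcal F$:
\begin{equation}\label{induction}
Y^{P'}\text{ is acyclic},\qquad \idim_{\NN_G(P')/P'}\K(Y_{P'})\le d-\ell(P').
\end{equation}
Here $Y_{P'}$ is the set of points whose stabilizer is exactly $P'$.

Let $P$ belong to the next class, and put $W=\NN_G(P)/P$. Every finite $p$-subgroup strictly containing $P$ lies in $\mathcal F$. Hence Lemma \ref{Smith} gives $\idim_W\tK(Y^P)<\infty$. By \ref{restr}, we may compute this dimension over an open torsion-free pro-$p$ subgroup $U\subseteq\NN_G(P)$.

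The set $Y^P$ has a finite filtration by closed invariant subsets, whose successive differences are the sets $O$ of its points with stabilizer conjugate to a given $P'\in\mathcal F$. If $O$ is nonempty, then $\ell(P')>\ell(P)$. Sending a point to its stabilizer defines a continuous map $O\to G/\NN_G(P')$. Its nonempty fibers are the sets $Y_{P''}$, for conjugates $P''\supset P$ of $P'$. The group $U\cap\NN_G(P'')$ embeds in $\NN_G(P'')/P''$, so \eqref{stalk} and \eqref{induction} give $\idim_U\K(O)\le d-\ell(P)-1$. We also have $\idim_U\F_p=\dim\NN_G(P)\le d-\ell(P)$. Together these yield
$$
\idim_W\tK(Y^P)\le d-\ell(P)-1.
$$

Lemma \ref{embedding} now embeds $Y^P$ in an acyclic $W$-system $X$, with free action on the complement. The complex $\K(X\setminus Y^P)\simeq\tK(Y^P)[-1]$ has injective dimension at most $d-\ell(P)$. Let $Y'$ be the pushout of profinite sets
$$
Y\leftarrow G\times_{\NN_G(P)}Y^P\hookrightarrow G\times_{\NN_G(P)}X.
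$$
It is the union of the closed set $Y$ and the open set $G\times_{\NN_G(P)}(X\setminus Y^P)$, whose stabilizers are the conjugates of $P$. So the fixed points of the groups in $\mathcal F$ are unchanged, while $(Y')^P=X$ and $Y'_P=X\setminus Y^P$. This completes the inductive step. The last step, with $P=1$, produces the desired system.
\end{proof}

\subsection{The Devinatz-Hopkins Theorem for a lattice}

\begin{theorem}\label{lattice}
Let $U\subseteq\Sn$ be an open normal subgroup of $\Gn$ without elements of order $p$, and put $F=\Gn/U$. There is a $(\Z^{n^2}\times F)$-acyclic torsor $B$ with $E_B\simeq E_n\hotimes E_n$. In particular,
$$
L_{K(n)}S\simeq (E_n\hotimes E_n)^{h(\Z^{n^2}\times F)}.
$$
If $(p-1)\nmid n$, there is also a $\Z^{n^2}$-acyclic torsor.
\end{theorem}

\begin{proof}
Let $G=\Gn$ for odd $p$, and $G=\Gn/\{\pm1\}$ for $p=2$. Suppose first that $n\ge2$. We check the hypothesis of Proposition \ref{Cantor} for $d=n^2$. It is clear for $P=1$.

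For $P\ne1$, let $\mathbb D_P\subseteq\mathbb D$ be the $\Q_p$-algebra generated by the lifts of the elements of $P$. The Lie algebra of $\NN_G(P)$ is the centralizer of $\mathbb D_P$, which has dimension $n^2/[\mathbb D_P:\Q_p]$. The image of $\Q_p^\times$ in $G$ has no $p$-torsion, so $\mathbb D_P\ne\Q_p$ and $\dim\NN_G(P)\le n^2/2$.

Let $P_0$ be the intersection of $\Sn$ with the preimage of $P$ in $\Gn$; it has index at most $n$ in that preimage. As a finite $p$-subgroup of a division algebra, $P_0$ is cyclic, or generalized quaternion if $p=2$. An element of order $p^m>1$ generates a field of degree $(p-1)p^{m-1}\le n$, so $p^m\le2n$. It follows for every $p$ that $|P|\le2n^2$. This gives $\ell(P)\le n^2/2$, except when $n=p=2$ and $|P|=8$. In that case $P_0$ is the quaternion group of order $8$, so $\mathbb D_P=\mathbb D$ and $\ell(P)+\dim\NN_G(P)=3+1=n^2$.

We obtain a metrizable profinite set $X$ with an action of $\Gn\times\Z^{n^2}$ such that $\HH^*(\Z^{n^2};C(X,\F_p))=\F_p$. Its stabilizers in $\Gn$ are finite $p$-groups, and no $\Gn$-orbit is open. For $n=1$, the procyclic group $X=G\times\Z_\ell$ has the same properties, where $\ell$ is a prime not dividing $p(p-1)$ and $\Z$ acts through a topological generator.

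Let $B=C(X\times F,k)$. Here $\Gn$ acts on $X$, on $F$ by left translation, and on $k$; the group $\Z^{n^2}$ acts on $X$; and $F$ acts on itself by right translation. Since $U$ acts freely on $X$, this is a torsor. It is acyclic by Shapiro's lemma. We have $B^{\Gn}=C(X/U,k)$, and the formal group over this ring is isomorphic to $\fG_0$, because $X\to X/U$ has a continuous section. The space $X/U$ has no isolated points, so it is a Cantor set, and hence homeomorphic to $\Gn$. Thus $E_B\simeq E(C(\Gn,k))\simeq E_n\hotimes E_n$, and Proposition \ref{criterion} gives the displayed equivalence.

If $(p-1)\nmid n$, then $\Sn$ has no elements of order $p$, so it acts freely on $X$. In that case $C(X,k)$ is already a torsor, and it is $\Z^{n^2}$-acyclic.
\end{proof}

\subsection{Analogues over a field}
To obtain Lubin-Tate spectra in the classical sense, we look for torsors which are fields. Note that a faithful action on a field is free on geometric points. The new issue is the passage from polynomials to rational functions.

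\begin{lemma}\label{poles}
Let $\Gamma$ act $k$-linearly on a field $L$, and compatibly on a polynomial ring $A=L[y_i]$. Suppose that it preserves $L\oplus\bigoplus_i ky_i$, and that the quotient $N$ of this module by $L$ embeds in a free $k\Gamma$-module. Then there is an exact sequence of $\Gamma$-modules
$$
0\to\Frac(A)/A\to\mathcal C^1\to\mathcal C^2\to\cdots,
$$
in which each $\mathcal C^j$ is a direct sum whose summands are permuted by $\Gamma$ with finite stabilizers. The first term is $\mathcal C^1=\bigoplus_{\mathfrak p}\Frac(A)/A_{\mathfrak p}$, summed over the primes of height one.
\end{lemma}

\begin{proof}
For a finite-dimensional $L$-subspace $W\subseteq L\otimes_kN$, let $A_W\subseteq A$ be the subalgebra generated by the polynomials of degree $\le1$ with linear part in $W$. This is a regular Noetherian ring, so its Cousin complex is a resolution of it \cite[IV.2]{Har}. Cousin complexes are functorial for flat maps. Their colimit over $W$ gives the stated sequence, with $\mathcal C^j=\bigoplus_{\mathfrak p}\HH^j_{\mathfrak p}(A_{\mathfrak p})$. The sum is over the primes extended from a prime of height $j$ in some $A_W$.

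Such a prime $\mathfrak p$ is extended from a smallest $W$. Indeed, let $x,y,z$ be disjoint sets of variables, and suppose that $\mathfrak p$ is generated both by polynomials $f(x,y)$ and by polynomials $g(x,z)$. Substituting $y=0$ shows that it is generated by the $f(x,0)$. The smallest $W$ is nonzero if $j\geq 1$, and it is preserved by the stabilizer of $\mathfrak p$. Under the embedding of $N$ in a free module, $W$ has a finite nonempty support in $\Gamma$. So the stabilizer is finite.
\end{proof}

For a group $\Gamma$, let $A_\Gamma=k[t_{i,g}: i\ge0,\ g\in\Gamma]$. We regard the series $\sum_it_{i,g}x^{i+1}$ as a family of generic coordinates on $\fG_0$, indexed by $\Gamma$. The group $\Gn$ acts on $A_\Gamma$ by change of coordinate, faithfully and with open stabilizers. It commutes with the action of $\Gamma$ which translates the index $g$. Hence the perfection $L_\Gamma$ of $\Frac(A_\Gamma)$ is a torsor.

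\begin{theorem}\label{Thompson}
The torsor $L_V$ is $V$-acyclic, and $L_V^{\Gn}\cong\F_p(x_1,x_2,\ldots)^{\mathrm{perf}}$.
\end{theorem}

\begin{proof}
By Examples \ref{groups}, free $\F_pV$-modules have no cohomology in any degree. A module induced from a finite subgroup has a right resolution by free modules, so it has none either. This applies to $A_V/k$, since nonconstant monomials have finite stabilizers. By Lemma \ref{poles}, the module $\Frac(A_V)/A_V$ has no cohomology as well. Hence $\HH^*(V;\Frac(A_V))=\HH^*(V;k)=k$, and the same holds for the colimit $L_V$ along Frobenius.

The ring $A_V[t_{0,g}^{-1}]^{\Gn}$ classifies formal groups of exact height $n$ with a family of coordinates indexed by $V$. This is the same as a formal group law of exact height $n$, together with a change of coordinate for each $g\ne1$. By Lazard's theorem, this ring is a localization of a polynomial ring over $\F_p$ in countably many variables. The field $L_V^{\Gn}$ is the perfection of its fraction field.
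\end{proof}

For a duality group of finite dimension, $L_\Gamma$ has cohomology in the top degree, which we must kill without leaving the class of fields. This requires some control over Frobenius.

\begin{theorem}\label{field}
Suppose that $(p-1)\nmid n$ and $n\ge2$. For every $\F_p$-acyclic duality group $\Gamma$ of dimension $d=n^2$, there is a $\Gamma$-acyclic torsor which is a field.
\end{theorem}

\begin{proof}
Call an $\F_p\Gamma$-module $Q$ with an endomorphism $\phi$ \textit{good} if it is deep and $\phi$ has no nonzero periodic points on $\HH^d(\Gamma;Q)$. Extensions and filtered colimits of good modules are good. We have two sources of good modules.
\begin{enumerate}[label=(\Alph*)]
\item\label{degree} Let $0=Q_0\subseteq Q_1\subseteq\cdots$ be an exhaustive filtration of $Q$ with $\phi Q_j\subseteq Q_{pj}$. Suppose that for each $j\geq 1$ the map $\phi:\gr^{j/p}\to\gr^j$ is injective with deep cokernel, where $\gr^{j/p}=0$ if $p\nmid j$. Then $Q$ is good. Indeed, all $\gr^j$ are deep by induction. So $\HH^d(\Gamma;Q)$ is filtered with graded pieces $\HH^d(\Gamma;\gr^j)$, and $\phi$ is injective on these. It therefore multiplies the filtration degree of each nonzero class by $p$.
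\item\label{polar} In Lemma \ref{poles}, the module $\Frac(A)/A$ is good. The $\mathcal C^j$ are free, so it is deep and its $\HH^d$ embeds in $\HH^d(\Gamma;\mathcal C^1)$. The latter is a sum of groups $\Frac(A)/A_{\mathfrak p}$, on which $\phi$ multiplies pole orders by $p$.
\end{enumerate}
Let $L$ be a field which is a torsor with a commuting $k$-linear action of $\Gamma$. Call it \textit{admissible} if $L/k$ is good. The field $L_\Gamma$ is admissible: apply \ref{degree} to the degree filtration of $A_\Gamma/k$, then apply \ref{polar}, and pass to the perfection. We will embed any admissible $L$ in an admissible $L'$ in which $I=\HH^d(\Gamma;L)$ maps to zero. Since $\Gamma$ is $\F_p$-acyclic, the union of the iterates of this construction is then a $\Gamma$-acyclic torsor.

\textit{Step 1: the maps $a$ and $b$.} We work in the category of discrete semilinear representations of $\Gn$ over $k$. Its object $L$ is injective, by Galois descent. Let $U\subseteq\Sn$ be the Sylow pro-$p$ subgroup, which is torsion-free by hypothesis. On semilinear representations of $\Gn/U=k^\times\rtimes\operatorname{Gal}(k/\F_p)$, taking invariants is exact and the norm maps onto the invariants. Hence $k$ has injective dimension at most $d$, and $\Ext^d(I,k)$ is a quotient of $\Ext^d_{k[U]}(I,k)$. Poincar\'e duality for $U$ and the trace of $k/\F_p$ identify the latter with $\Hom_{\F_p}(I^U,\F_p)$. All this is compatible with conjugation by Frobenius, which we denote by $\phi_*$. As $\phi$ has no nonzero fixed points on $I$, we conclude that $\phi_*-1$ is surjective on $\Ext^d(I,k)$.

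Put $\K^i=\Hom_\Gamma(\sC_i,L)$. The sequence $0\to k\to\K^0\to\cdots\to\K^d\to I\to0$ is exact, and the $\K^i$ are injective. So $\delta\K^{d-1}$ is injective, and there is an equivariant section $a:I\to\K^d$. The difference $\phi_*a-a$ lies in the middle term of the exact sequence
$$
\Hom(I,\K^{d-1})\to\Hom(I,\delta\K^{d-1})\to\Ext^d(I,k)\to0 .
$$
By the surjectivity of $\phi_*-1$, we may change $a$ so that $\phi_*a-a=\delta b'$ for some $b'\in\Hom(I,\K^{d-1})$. With $b=b'\phi$, Construction \ref{kill} gives a module $D$ and an algebra $L\langle D\rangle$. The group $\Gn\times\Gamma$ acts on both, and the stabilizers in $\Gn$ are open.

\textit{Step 2: the field $L'$.} The twisted polynomial ring $R=k[\phi]$ is left and right Euclidean. The $R$-module $I$ is torsion-free, since a torsion element would generate a finite submodule, and hence be periodic. So $I$ is the filtered union of finitely generated free submodules. Write such a submodule as $RJ$, where $J$ is the $k$-span of a basis. Let $D_J\subseteq D$ be the preimage of $M\otimes RJ$, and let $y_i\in D$ lift a $k$-basis of $N=M\otimes J$. Then $D_J=L\oplus\bigoplus_iRy_i$, and so $A_J=L\langle D_J\rangle$ is the polynomial ring $L[y_i]$.

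An inclusion $RJ\subseteq RJ'$ is diagonal in suitable bases. In the corresponding variables, $A_J\to A_{J'}$ sends the $y_i$ to nonconstant one-variable polynomials in distinct variables, so it is injective. Thus $L\langle D\rangle=\bigcup_JA_J$ is a domain. It is perfect, because $\phi$ is surjective on $D$. Let $L'$ be its fraction field.

\textit{Step 3: cohomology.} By \eqref{connecting}, the group $I$ maps to zero in the cohomology of $D$, and hence in that of $L'$. For the same reason $D/k$ is deep, with top cohomology $\HH^d(\Gamma;M)\otimes I$. So $D/k$ is good.

Filter $A_J/D_J$ by degree. Its first graded piece is $(L/k)\otimes_kN$, which is deep by Lemma \ref{powers}(i), since $(L/k)^\Gamma=0$. In general $\gr^j$ is $L\otimes\Sym^jN$, taken modulo the $j$-th powers of the elements of $N$ when $j$ is a power of $p$. As $L$ is perfect, for $j\ge2$ the map $\phi:\gr^{j/p}\to\gr^j$ is injective with cokernel $L\otimes\Theta^jN$. This is deep by Lemma \ref{powers}(ii). So $A_J/D_J$ is good by \ref{degree}.

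Finally, $N$ embeds in a free module by \eqref{syzygy}, so $\Frac(A_J)/A_J$ is good by \ref{polar}. Hence $L'/D=\varinjlim\Frac(A_J)/D_J$ is good, and $L'$ is admissible.
\end{proof}

Groups as in Theorem \ref{field} exist by Examples \ref{groups}, since $(p-1)\nmid n$ forces $p$ to be odd. For $n=1$ and odd $p$, one uses instead the $\Z$-acyclic torsor $C(\Z_p^\times,\F_p)$, whose ring of invariants is $\F_p$. In view of Proposition \ref{criterion}, we have now constructed the actions and equivalences in all four cases of the main Theorem.

\section{Spectral sequences}

It remains to identify the fixed point spectral sequences, and to prove the converse statement.

\subsection{Comparison with the Adams spectral sequence}
An \textit{Adams tower} for a $K(n)$-local spectrum $Z$ is a tower $\cdots\to Z_1\to Z_0=Z$ whose maps become null after applying $E_n\hotimes-$, and whose cofibers are retracts of $K(n)$-local $E_n$-modules. Any Adams tower gives the $K(n)$-local Adams spectral sequence of $Z$ from the second page on; see \cite{Mil} and \cite[Appendix I]{DH}. The notion does not change if $E_n$ is replaced by the pro-free $E_n$-algebra $E(\overline\F_p)$, which is the convention of \cite{Gre}.

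\begin{prop}\label{Adams}
Let $B$ be a $\Gamma$-acyclic torsor and $Z$ a $K(n)$-local spectrum. The homotopy fixed point spectral sequence
$$
E_2^{s,t}=\HH^s(\Gamma;\pi_t(E_B\hotimes Z))\Rightarrow\pi_{t-s}(Z)
$$
is isomorphic from its second page on to the $K(n)$-local $E_n$-based Adams spectral sequence of $Z$.
\end{prop}

\begin{proof}
The homotopy fixed point spectral sequence comes from the skeletal filtration of $\BB\Gamma$, and hence from the tower $\overline T_\bullet\hotimes Z$ of \eqref{tower}. We have seen that the maps in this tower become null after smashing with $E_n$. So it is an Adams tower, provided that $E_B$ is a retract of the $E_n$-module $E(B)$.

Choose open normal subgroups $\Gn=U_0\supseteq U_1\supseteq\cdots$ with trivial intersection. Then $E(B)$ is the $K(n)$-local colimit of the $E_{B,U_i}$. Each map $E_{B,U_i}\to E_{B,U_{i+1}}$ is finite \'etale and faithfully flat, so it has a module retraction. The composites of these retractions are compatible up to homotopy, and so extend to a retraction $E(B)\to E_B$.
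\end{proof}

Together with Morava's change of rings theorem, this gives $\HH^*_{\mathrm{cont}}(\Gn;\pi_*(E_n))\cong\HH^*(\Gamma;\pi_*(E_B))$.

\subsection{Lower bounds on the group}
We use two standard facts. The first is that the Euler class $x$ of a faithful character of $C_p$ is not nilpotent in the Lubin-Tate cohomology ring $E^0(\BB C_p)=\pi_0(E)[\![x]\!]/[p](x)$. The second concerns a group $\Gamma$ of finite virtual cohomological dimension. If a $\Gamma$-module has trivial Tate cohomology for all finite subgroups, then its Farrell cohomology vanishes, and hence so does its cohomology in degrees above $\operatorname{vcd}\Gamma$ \cite[X.3--X.4]{Bro82}.

\begin{prop}\label{sharp}
Let $\Gamma$ have a finite index subgroup with a finite classifying complex. Suppose that it acts on a Lubin-Tate spectrum $E$ of height $n$, so that the unit $L_{K(n)}S\to E^{h\Gamma}$ is an equivalence. Then $\operatorname{vcd}\Gamma\ge n^2$. If $(p-1)\mid n$, then $\Gamma$ has an element of order $p$.
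\end{prop}

\begin{proof}
By Theorem \ref{Lurie}, we have $E=E_B$ for a torsor $B$ with a commuting action of $\Gamma$. Put $d=\operatorname{vcd}\Gamma$. Choose a normal subgroup $\Gamma_0$ with a finite classifying complex and finite quotient $F$. The functor $E_n\hotimes-$ preserves finite limits. It also preserves homotopy fixed points of finite groups, by $K(n)$-local Tate vanishing \cite{HS}. So \eqref{Igusa} gives
\begin{equation}\label{basechange}
E_n\simeq E(B)^{h\Gamma}.
\end{equation}

We claim that no subgroup $C_p\subseteq\Gamma$ fixes a geometric point $B\to\kappa$. Otherwise, the restriction map $E_n^0(\BB F)\to E(\kappa)^0(\BB C_p)$ would factor through $\pi_0(E(B)^{h\Gamma})=\pi_0(E_n)$. It would therefore kill the Chern classes of the regular representation of $F$. But $C_p$ embeds in $F$, so $x$ is a Chern root of the restricted representation. This gives $x^{|F|}=0$, a contradiction.

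Let $U\subseteq\Sn$ be a closed torsion-free subgroup, possibly trivial. If $\gamma\in\Gamma$ has order $p$ and fixes a geometric point of $B^U$, then $\gamma y=uy$ for a geometric point $y$ of $B$ and some $u\in U$. Then $u^p=1$, so $u=1$, which contradicts the claim. Thus $B^U$ is Galois over its invariants under each finite $p$-subgroup of $\Gamma$. Its Tate cohomology vanishes, and we obtain
\begin{equation}\label{vanishing}
\HH^s(\Gamma;B^U)=0\qquad\text{for } s>d.
\end{equation}

Suppose now that $d<n^2$. The spectrum $E(\F_p)/(p,v_1,\dots,v_{n-1})$ is a finite sum of shifts of $K(n)$. So \eqref{Witt} and \eqref{basechange} show that
$$
K(n)\otimes W^+(k)\simeq(K(n)\otimes W^+(B))^{h\Gamma}.
$$
The fixed point spectral sequence of the right side starts from $\HH^*(\Gamma;B)[v_n^{\pm1}]$, and its differentials have length at least $2p^n-1$. Since $d<n^2<2p^n-1$, it collapses by \eqref{vanishing}. Hence $B$ is $\Gamma$-acyclic. Now take $U$ open, torsion-free and pro-$p$. The module $B$ has no higher continuous $U$-cohomology, so computing its cohomology for $U\times\Gamma$ in the two possible orders gives $\HH^*(U;k)\cong\HH^*(\Gamma;B^U)$. The left side is nonzero in degree $n^2$, which contradicts \eqref{vanishing}.

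Finally, suppose that $(p-1)\mid n$ and that $\Gamma$ has no element of order $p$. Choose a subgroup $C_p\subseteq\Sn$. Let it act on $E(B)$ through its action on the $k$-algebra $B$ alone, and trivially on $\fG_0$. This action is $E_n$-linear and commutes with $\Gamma$, so \eqref{basechange} and Galois descent give
$$
E_n^{\BB C_p}\simeq E(B)^{h(\Gamma\times C_p)}\simeq E(B^{C_p})^{h\Gamma}.
$$
The class $x$ maps to zero in $\pi_0(E(B^{C_p}))\subseteq\pi_0(E(B))$. So it has positive filtration in the fixed point spectral sequence for $\Gamma$. The finite subgroups of $\Gamma$ have order prime to $p$, so that spectral sequence vanishes above filtration $d$. Hence $x^{d+1}=0$, a contradiction.
\end{proof}

Propositions \ref{Adams} and \ref{sharp} complete the proof of the main Theorem.

\begin{remark}\label{limits}
For $n\ge2$, the spectrum $E_n\hotimes E_n$ in Theorem \ref{lattice} cannot be replaced by $E_n$. The torsor of $E_n$ is $C(\Gn,k)$, and by \eqref{basechange} it would have no nontrivial $\Gamma$-invariant idempotents. So the image of $\Gamma$ would be dense in $\Gn$, which is not virtually abelian. We do not know whether some other discrete group, such as $\Gn$ with the discrete topology, has fixed points $L_{K(n)}S$ on $E_n$ itself. This is closely related to Mislin's question of when the discrete and continuous cohomology of a pro-$p$ group agree \cite{FKRS}, which our methods do not address.
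\end{remark}

\end{document}
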